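# The order of a lift of an elliptic Weyl group element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be an elliptic element of order $d$ in the Weyl group of a semisimple group, and let $g$ be a representative of $w$. We show that $g^d=1$ if $d$ is odd, and that otherwise $g^d=\prod\beta^\vee(-1)$, the product being over the positive roots $\beta$ negated by $w^{d/2}$. The proof counts the wall crossings of one closed gallery. This gives a short proof of Zaremsky's determination of the order of $g$, for all isogeny types and in all characteristics. It uses neither the classification of conjugacy classes in exceptional Weyl groups nor a computer.

## 1. Introduction

Let $G$ be a connected semisimple group over an algebraically closed field $K$, with maximal torus $T$, root system $\Phi$ and Weyl group $W=N_G(T)/T$. Give the real span $V$ of $\Phi$ a $W$-invariant inner product, and identify the coroot $\alpha^\vee$ with $2\alpha/(\alpha,\alpha)$. The cocharacter lattice $Y$ of $T$ lies between the coroot lattice $Q^\vee$ and the coweight lattice $P^\vee$. The group is simply connected if $Y=Q^\vee$ and adjoint if $Y=P^\vee$. Put
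$$h_\alpha=\alpha^\vee(-1)\in T,$$
so that $h_\alpha=h_{-\alpha}$ and $h_\alpha^2=1$.

An element of $W$ is *elliptic* if it fixes no nonzero vector of $V$. Throughout, $w$ is elliptic of order $d$, and $g\in N_G(T)$ is any representative of $w$. Set
$$u=\begin{cases}w^{d/2}&d\text{ even},\\ 1&d\text{ odd},\end{cases}\qquad k=\dim\ker(u+1),$$
$$\Phi_u=\{\beta\in\Phi: u\beta=-\beta\},\qquad \rho_u=\frac12\sum_{\beta\in\Phi_u,\ \beta>0}\beta^\vee .$$

**Theorem 1.**

(a) *We have*
$$g^d=\prod_{\beta\in\Phi_u,\ \beta>0}h_\beta=(2\rho_u)(-1).$$
*Hence $g$ has order $d$ if $\operatorname{char}K=2$ or $\rho_u\in Y$, and order $2d$ otherwise.*

(b) *Let $\operatorname{char}K\neq2$ and $\alpha\in\Phi$. Then $\alpha(g^d)=-1$ if $\alpha-u\alpha$ is a root, and $\alpha(g^d)=1$ otherwise. In the first case $|\alpha-u\alpha|=\sqrt2\,|\alpha|$.*

Part (a) determines the order of $g$ in every semisimple group. Evaluating it gives the main theorem of [Za].

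**Theorem 2 (Zaremsky).** *Let $\Phi$ be irreducible and $\operatorname{char}K\ne2$. Then $g$ has order $d$ in the cases listed below, and order $2d$ otherwise.*

| $\Phi$ | $G$ adjoint | $G$ simply connected |
|---|---|---|
| $A_{n-1}$ | always | $n$ odd |
| $B_n$ | always | $k\equiv0,3\pmod 4$ |
| $C_n$ | $-1$ is a power of $w$ | never |
| $D_n$ | always | $k\equiv 0\pmod 4$ |
| $G_2,\ E_6,\ E_8$ | always | always |
| $E_7$ | always | $d\equiv0\pmod 4$ |
| $F_4$ | $w$ not in the class $A_3\times\tilde A_1$ | the same |

*In particular, if $G$ is simple (with trivial centre) and not of type $C_n$ or $F_4$, then $g$ has order $d$.*

Section 4 matches this table with the form in which it appears in [Za].

### Previous work

Fedotov [Fe] showed that all representatives of $w$ have the same order and computed it in several cases. Zaremsky [Za] completed the computation. His proof uses Chevalley relations on labelled Carter diagrams. It goes through Carter's lists [Ca] of the 9, 5, 12 and 30 elliptic classes of $F_4$, $E_6$, $E_7$ and $E_8$.

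Adams and He [AH] gave a second proof, which also covers twisted Weyl groups. It is the simplest complete proof that I know. They work in the Tits group and use the theory of good elements of conjugacy classes to reduce to involutions in Levi subgroups. Their treatment of the exceptional types relies on computer calculation. Over $\mathbb C$, Adams, He and Nie [AHN] give a uniform algorithm for the finer problem of finding the conjugacy class of $g$, with tables for the exceptional groups.

Uniform arguments were known for parts of the adjoint column. One treats regular elements [AH, Theorem B(2)]. Another comes from lattice vertex algebras. Borcherds [Bo, Lemma 12.1] showed that the order of the standard lift of an isometry of an even lattice is governed by the parity of $(x,w^{d/2}x)$. It follows that fixed-point-free isometries lift with the same order [CLM, Lemma 2.5]. For root lattices this yields the simply laced adjoint case over $\mathbb C$.

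### What is new

The contribution is Theorem 1, which to my knowledge has not been stated before, and the resulting proof of Theorem 2. Both parts of Theorem 1 are proved without distinguishing types. Theorem 2 is then read off from the root systems. No calculus of Carter diagrams, list of exceptional classes, structure constants, good elements or machine computation is needed, and no result of [Za] or [AH] is used.

Some ingredients have precedents.

- The case $w=-1$ of (a) is classical; see [AH, §3].
- Lemma 3 is a form of the cocycle formula for Tits representatives [LS, Lemma 2.1.A], [Ro], which Adrian [Ad] applied to powers. We prove it from scratch.
- Sorting root orbits into symmetric and asymmetric ones is a device of Langlands and Shelstad [LS, §2].
- The parity considered at the start of the proof of (b) is the one in Borcherds' criterion.

### Standard facts used

About $G$ we use only the following.

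1. The simple reflections $s_i=s_{\alpha_i}$ have representatives $\dot s_i\in N_G(T)$ that satisfy $\dot s_i^{\,2}=h_{\alpha_i}$ and the braid relations [Ti], [Sp, 8.1.4 and 9.3.2].
2. We have $T=Y\otimes K^\times$. Thus, if $\operatorname{char}K\neq2$ and $\lambda\in Y$, then $\lambda(-1)=1$ exactly when $\lambda\in2Y$.
3. The centre of $G$ is the intersection of the kernels of the roots. It is trivial if $G$ is adjoint.

We also use the Coxeter presentation of $W$ and the usual coordinates for root systems [Bou, Plates I–IX]. In type $E_7$ we use the elementary fact that an involution in a Weyl group is a product of reflections in mutually orthogonal roots [Ca, Lemma 5].

## 2. Proof of Theorem 1

Let $C$ be the fundamental chamber and let $H_\alpha=\alpha^\perp$ be the wall of a root $\alpha$. A word $s_{i_1}\cdots s_{i_l}$, with partial products $x_j=s_{i_1}\cdots s_{i_j}$, defines the gallery $C,x_1C,\dots,x_lC$. Its $j$-th step crosses exactly one wall, that of $x_{j-1}\alpha_{i_j}$. If $x_l=1$, the gallery is closed, so it crosses each wall an even number of times.

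**Lemma 3.** *Suppose that $s_{i_1}\cdots s_{i_l}=1$ and that the gallery of this word crosses $H_\alpha$ exactly $2c_\alpha$ times. Then*
$$\dot s_{i_1}\cdots\dot s_{i_l}=\prod_{\alpha>0}h_\alpha^{c_\alpha}.$$

*Proof.* The identity holds for the empty word. Every word with product $1$ is obtained from the empty word by braid moves and by inserting or deleting subwords $s_is_i$. Consider such a move, made after a prefix with product $x$.

A braid move in $s_i,s_j$ does not change the left side. It does not change the right side either, since both versions of the subword cross the $x$-translates of the walls of the dihedral group $\langle s_i,s_j\rangle$ once each.

Inserting $s_is_i$ multiplies the left side by $x(h_{\alpha_i})=h_{x\alpha_i}$. It adds two crossings of $H_{x\alpha_i}$, so it multiplies the right side by the same element. ∎

### Proof of (a)

The image of $1+w+\dots+w^{d-1}$ consists of $w$-fixed vectors. Hence
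$$1+w+\dots+w^{d-1}=0. \tag{1}$$
For $t\in T$ this gives $(tg)^d=t\,w(t)\cdots w^{d-1}(t)\,g^d=g^d$. So we may assume that $g=\dot s_{i_1}\cdots\dot s_{i_l}$ for some word $s_{i_1}\cdots s_{i_l}=w$.

Let $\Gamma$ be the gallery of this word, which runs from $C$ to $wC$. The word repeated $d$ times has the closed gallery
$$\Gamma,\ w\Gamma,\ \dots,\ w^{d-1}\Gamma .$$
Lemma 3 gives $g^d=\prod_{\alpha>0}h_\alpha^{c_\alpha}$. Since $w$ permutes the $d$ pieces cyclically, $c_\alpha$ is constant on each $\langle w\rangle$-orbit of walls.

Let the orbit of $H_\alpha$ have $m$ elements. Then $w^m\alpha=\pm\alpha$, and the orbit contributes to $g^d$ the factor
$$\bigl(h_\alpha h_{w\alpha}\cdots h_{w^{m-1}\alpha}\bigr)^{c_\alpha}. \tag{2}$$

*Case $w^m\alpha=\alpha$.* The vector $\alpha^\vee+w\alpha^\vee+\dots+w^{m-1}\alpha^\vee$ is fixed by $w$, so it is zero. Thus (2) equals $1$. No power of $w$ negates $\alpha$, so $\alpha\notin\Phi_u$.

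*Case $w^m\alpha=-\alpha$.* Here $2m$ divides $d$, and $u\alpha=(-1)^{d/(2m)}\alpha$. The chambers $C$ and $w^mC$ lie on opposite sides of $H_\alpha$. So the segment $\Gamma,\dots,w^{m-1}\Gamma$ crosses $H_\alpha$ an odd number $q$ of times. The closed gallery consists of $d/m$ translates of this segment by powers of $w^m$, and these powers preserve $H_\alpha$. Therefore $c_\alpha=q\,d/(2m)$, which is odd exactly when $\alpha\in\Phi_u$.

So each orbit of walls belonging to $\Phi_u$ contributes the product of its elements $h_\beta$, and every other orbit contributes $1$. This proves the formula. The order of $g$ is $d$ times the order of $g^d$, so the last assertion follows from fact 2. ∎

### Proof of (b)

If $d$ is odd, then $g^d=1$ and $\alpha-u\alpha=0$. So let $d$ be even.

The integers $a_i=(w^i\alpha,\alpha^\vee)$ satisfy $a_0=2$ and $a_i=a_{d-i}$. By (1), $a_0+\dots+a_{d-1}=0$. Hence $a_{d/2}=(u\alpha,\alpha^\vee)$ is even. Since $|u\alpha|=|\alpha|$, this means that
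$$u\alpha=\pm\alpha\qquad\text{or}\qquad u\alpha\perp\alpha. \tag{3}$$
Put $v=\alpha-u\alpha$. If $v$ is a root, then $v\neq0,2\alpha$, so $u\alpha\perp\alpha$ and $|v|=\sqrt2\,|\alpha|$. This proves the last assertion of (b).

By (a),
$$\alpha(g^d)=\prod_{\beta\in S}(-1)^{(\alpha,\beta^\vee)},\qquad\text{where } S=\{\beta\in\Phi_u:(\alpha,\beta)>0\}.$$
Let $E$ be the span of $\alpha$ and $u\alpha$, and let $\tau$ act by $1$ on $E$ and by $-1$ on $E^\perp$. By (3), $\tau$ is $-s_\alpha$ or $-s_\alpha s_{u\alpha}$, so it preserves $\Phi$. It also fixes $\alpha$ and commutes with $u$. Thus $\tau$ permutes $S$, and the factors indexed by $\beta$ and $\tau\beta$ cancel whenever $\tau\beta\ne\beta$.

Only the roots in $S\cap E$ remain. These are the roots that are positive multiples of $v$, and there is at most one. If there is none, then $v$ is not a root and $\alpha(g^d)=1$.

Suppose there is one, $\beta$. The orthogonal projection of $\alpha$ on $\mathbb R\beta$ is $v/2$, so
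$$v=(\alpha,\beta^\vee)\,\beta .$$
By (3), the angle between $\alpha$ and $\beta$ is $0$ or $\pi/4$. So the Cartan integer $(\alpha,\beta^\vee)$ is $1$ or $2$. It is odd exactly when $v=\beta$, that is, when $v$ is a root. ∎

## 3. Proof of Theorem 2

We may replace $w$ by a conjugate whenever convenient.

In types $A$, $D$, $E$ and $G_2$, no two root lengths have ratio $\sqrt2$. By Theorem 1(b), **$g^d$ is central in these types**. This gives their entries in the adjoint column.

### Types $G_2$, $E_6$, $E_8$

The centre has odd order and $(g^d)^2=1$. So $g^d=1$.

### Type $A_{n-1}$

An elliptic permutation is an $n$-cycle, so $d=n$. If $n$ is odd, then $g^d=1$. If $n$ is even, then $u$ is a product of $n/2$ disjoint transpositions, and every coordinate of $2\rho_u$ is $\pm1$. So $g^d$ is the image in $G$ of $-I\in\mathrm{SL}_n$.

### Types $B_n$, $C_n$, $D_n$

Here $w$ is a signed permutation of an orthonormal basis $e_1,\dots,e_n$. A positive cycle would give a fixed vector, so all cycles are negative. Let their lengths be $n_1,\dots,n_r$.

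On the span of the $i$-th cycle, $w$ has order $2n_i$ and $w^{n_i}=-1$. Hence $d=2\operatorname{lcm}(n_1,\dots,n_r)$, and $u$ acts on that span by $(-1)^{d/(2n_i)}$. So $u$ is diagonal, and
$$k=\text{the sum of those } n_i \text{ whose 2-adic valuation is maximal}. \tag{4}$$
In particular $k\geq1$. Number the coordinates so that $u$ negates $e_1,\dots,e_k$. Then $\Phi_u$ consists of the roots supported on these coordinates, and
$$\rho_u=\begin{cases}(k,\ k-1,\ \dots,\ 1,\ 0,\dots,0)&\text{in type }B_n,\\ (k-\frac12,\ k-\frac32,\ \dots,\ \frac12,\ 0,\dots,0)&\text{in type }C_n,\\ (k-1,\ k-2,\ \dots,\ 0,\ 0,\dots,0)&\text{in type }D_n.\end{cases}$$

In type $C_n$ we have $Q^\vee=\mathbb Z^n$ and $P^\vee=\mathbb Z^n\cup(\mathbb Z+\frac12)^n$. So $\rho_u$ never lies in $Q^\vee$. It lies in $P^\vee$ exactly when $k=n$. This says that $u=-1$, or equivalently that $-1$ is a power of $w$.

In types $B_n$ and $D_n$ we have $\rho_u\in\mathbb Z^n\subseteq P^\vee$. Since $\mathbb Z^n$ is the cocharacter lattice of the special orthogonal group, $g^d=1$ in that group and in the adjoint group. The lattice $Q^\vee$ consists of the integer vectors with even coordinate sum.

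- In type $B_n$, the coordinate sum of $\rho_u$ is $k(k+1)/2$. It is even exactly when $k\equiv0,3\pmod4$.
- In type $D_n$, the sum is $k(k-1)/2$, and $k$ is even because $u\in W(D_n)$. So the sum is even exactly when $4\mid k$.

For a half-spin group, $Y\cap\mathbb Z^n=Q^\vee$, so the answer is the same as for the spin group.

### Type $E_7$

Let $G$ be simply connected. Normalize roots to have squared length $2$, so that $\alpha^\vee=\alpha$. Write $u=s_{\beta_1}\cdots s_{\beta_k}$ with mutually orthogonal roots $\beta_i$. These form a basis of $\ker(u+1)$.

A root $\gamma\in\Phi_u$ other than the $\pm\beta_i$ has $(\gamma,\beta_i)\in\{0,\pm1\}$ for all $i$. Since $(\gamma,\gamma)=2$, it has the form
$$\gamma=\tfrac12(\pm\beta_{i_1}\pm\beta_{i_2}\pm\beta_{i_3}\pm\beta_{i_4}).$$
Applying the $s_{\beta_i}$ shows that all sixteen sign choices give roots. The eight with first sign $+$ represent them up to sign and add up to $4\beta_{i_1}$. So together they contribute $1$ to the product in Theorem 1(a). Therefore
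$$g^d=h_{\beta_1}\cdots h_{\beta_k}=(2\lambda)(-1),\qquad \lambda=\tfrac12(\beta_1+\dots+\beta_k).$$

Since $g^d$ is central, $\lambda\in P^\vee$. Now $P^\vee=Q^\vee\sqcup(\omega+Q^\vee)$, where the minuscule coweight $\omega$ has $(\omega,\omega)=3/2$. So a vector of $P^\vee$ lies in $Q^\vee$ exactly when its squared length is an integer. As $(\lambda,\lambda)=k/2$, we get $g^d=1$ exactly when $k$ is even.

Finally, $w$ is an orthogonal map of a $7$-dimensional space without eigenvalue $1$, so $\det w=-1$. Hence $d$ is even and $(-1)^k=\det u=(-1)^{d/2}$. Thus $k$ is even exactly when $4\mid d$.

### Type $F_4$

Here $P^\vee=Q^\vee$, and the centre is trivial. The long roots are the $\pm e_i\pm e_j$. Modulo the lattice that they span, the short roots fall into three classes. The first is $R_0=\{\pm e_i\}$. The other two, $R_1$ and $R_2$, consist of the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even and an odd number of minus signs respectively. The group $W$ permutes the three classes transitively.

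By Theorem 1(b), every long root is trivial on $g^d$. So all roots in $R_j$ take the same value $\varepsilon_j=\pm1$ on $g^d$. The relation
$$e_1=\tfrac12(1,1,1,1)+\tfrac12(1,-1,-1,-1)$$
gives $\varepsilon_0\varepsilon_1\varepsilon_2=1$.

Suppose that $g^d\neq1$. Then exactly one $\varepsilon_j$ equals $+1$. Since $g$ commutes with $g^d$, the element $w$ preserves the corresponding class $R_j$. After conjugation we may assume that $j=0$. Then $w$ is a signed permutation with only negative cycles. Also $u\ne-1$ by Theorem 1(b), because $2\alpha$ is never a root. By (4), the cycle lengths $(4)$, $(3,1)$, $(2,2)$ and $(1,1,1,1)$ all give $u=-1$. So the lengths are $(2,1,1)$, and $w$ is conjugate in $W(B_4)\subset W$ to
$$w_*:\quad e_1\mapsto e_2\mapsto-e_1,\qquad e_3\mapsto-e_3,\qquad e_4\mapsto-e_4 .$$

Conversely, for $w=w_*$ we have $u=\operatorname{diag}(-1,-1,1,1)$. The root $\alpha=\frac12(1,1,1,1)$ gives the root $\alpha-u\alpha=e_1+e_2$, so $g^d\neq1$.

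Finally, $w_*=s_{e_1-e_2}s_{e_2-e_3}s_{e_2+e_3}\,s_{e_4}$ is a Coxeter element of a subsystem $A_3\times\tilde A_1$, where the tilde marks a short root. This is the definition of the class $A_3\times\tilde A_1$. The proof of Theorem 2 is complete. ∎

## 4. Remarks

**Comparison with Zaremsky's statement.** The element $g^d$, which Theorem 1(a) gives explicitly, is called the spin signature in [Za]. The simply connected entries for $B_n$, $D_n$ and $E_7$ are phrased differently there.

For $B_n$, let $I$ index the cycle lengths that occur in (4), and let $f$ be the number of $i\in I$ with $n_i\equiv1,2\pmod4$. The answer in [Za] is that the order doubles exactly when $e$ is odd. Here $e=f+1$ if $d\equiv2$ and $r\equiv2,3\pmod 4$, and $e=f$ otherwise. To compare, write
$$\frac{k(k+1)}2=\sum_{i\in I}\frac{n_i(n_i+1)}2+\sum_{i,j\in I,\ i<j}n_in_j .$$
The first sum has the parity of $f$. If $4\mid d$, the $n_i$ with $i\in I$ are even, so the second sum is even. If $d\equiv2\pmod4$, all $r$ lengths are odd, so the second sum has the parity of $\binom r2$. Hence $k(k+1)/2\equiv e\pmod2$, and the two answers agree.

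For $D_n$, [Za] applies the $B_n$ rule. Since $k$ is even, that rule becomes $4\mid k$.

For $E_7$, [Za] lists the classes $A_1\times A_3^2$, $A_7$ and $E_7(a_2)$. These are Carter's names for the elliptic classes of order divisible by $4$; their orders are $4$, $8$ and $12$. Carter's list is needed only for this translation of names.

**Twisted elements.** Let $\delta$ be an automorphism of $G$ preserving a pinning, and take the $\dot s_i$ attached to that pinning. Then $\delta$ permutes the $\dot s_i$ and fixes $C$. Let $w=s_{i_1}\cdots s_{i_l}\delta$ be elliptic of order $d$ on $V$, and put $g=\dot s_{i_1}\cdots\dot s_{i_l}\delta\in G\rtimes\langle\delta\rangle$. Then $\delta^d=1$, and $g^d$ is again the product of the $\dot s_i$ along the gallery $\Gamma,w\Gamma,\dots,w^{d-1}\Gamma$. So Theorem 1 holds with the same proof. In particular, part (b) gives the twisted cases of [AH, Theorem B(1)].

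## References

[Ad] M. Adrian, *A remark on the Kottwitz homomorphism*, Manuscripta Math. 155 (2018).

[AH] J. Adams and X. He, *Lifting of elements of Weyl groups*, J. Algebra 485 (2017); arXiv:1608.00510.

[AHN] J. Adams, X. He and S. Nie, *From conjugacy classes in the Weyl group to semisimple conjugacy classes*, arXiv:1903.04089.

[Bo] R. Borcherds, *Monstrous moonshine and monstrous Lie superalgebras*, Invent. Math. 109 (1992).

[Bou] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 4–6*, Springer, 2002.

[Ca] R. W. Carter, *Conjugacy classes in the Weyl group*, Compositio Math. 25 (1972).

[CLM] N. Chigira, C. H. Lam and M. Miyamoto, *Orbifold construction and Lorentzian construction of Leech lattice vertex operator algebra*, arXiv:2104.03098.

[Fe] S. N. Fedotov, *Affine algebraic groups with periodic components*, Sb. Math. 200 (2009).

[LS] R. P. Langlands and D. Shelstad, *On the definition of transfer factors*, Math. Ann. 278 (1987).

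[Ro] S. Rostami, *On the canonical representatives of a finite Weyl group*, arXiv:1505.07442.

[Sp] T. A. Springer, *Linear Algebraic Groups*, 2nd ed., Birkhäuser, 1998.

[Ti] J. Tits, *Normalisateurs de tores I. Groupes de Coxeter étendus*, J. Algebra 4 (1966).

[Za] M. C. B. Zaremsky, *Representatives of elliptic Weyl group elements in algebraic groups*, arXiv preprint, September 2011.
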